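\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\result}[2]{\medskip\noindent{\bf Result #1.} {\it #2}\medskip}

\begin{document}

\begin{center}
{\LARGE\bf The Highly Real Quasinormal Modes of Schwarzschild-Anti De Sitter Black Holes Form a Lattice}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\vspace{1cm}
\begin{abstract}
Analytic calculations have suggested that Schwarzschild-anti de Sitter black holes have highly real quasinormal modes, whose frequency grows without bound while the damping rate stays finite. Numerical searches have not found them. We settle the question in every dimension $D\ge4$, for black holes of any size and for all three types of gravitational perturbations. There are no such modes at a fixed multipole number. When all multipoles are taken together, they exist with every positive limiting damping rate and become dense. Near a frequency with large real part $\omega_R$ they form an explicit two-dimensional lattice with mesh of order $1/\ln\omega_R$. We count these modes, and we identify the different boundary value problem that the earlier formula solves.
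\end{abstract}

\newpage
The high overtone quasinormal modes (QNMs) of Schwarzschild-anti de Sitter (AdS) black holes were obtained analytically by Cardoso, Nat\'ario and Schiappa \cite{CNS} in four dimensions and by Nat\'ario and Schiappa \cite{NS} in general. The real and imaginary parts of those frequencies grow together. Daghigh and Green \cite{DG} then found that in even dimensions the complex WKB method yields a further family at fixed multipole number $\ell$, in which the real part grows and the damping rate has a finite limit. They called these modes highly real, and Daghigh \cite{D} derived the same frequencies with the monodromy technique. Daghigh, Green and Morey \cite{DGM} looked for them numerically, found none, and left their existence undecided.

Other work concerns large $\ell$. Festuccia and Liu \cite{FL} derived a formal Bohr-Sommerfeld rule and found modes with exponentially small damping. Gannot \cite{G} proved that these exist for a scalar field when $\omega_R/\ell$ is below the angular velocity $\Omega$ of the photon sphere. Dodelson {\it et al} \cite{DIKLZ} describe how they join a line of more strongly damped modes at $\omega\approx\Omega\ell$. The mechanism at such a junction is known in semiclassical analysis. Fujii\'e and Ramond \cite{FR} and Bony {\it et al} \cite{BFRZ} showed, for a single Schr\"odinger operator, that an orbit returning to the top of a barrier produces resonances that obey a Gamma function rule and have logarithmically small widths.

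In this paper, we determine the large QNM frequencies in a whole sector around the real axis, for all $\ell$ at once, apart from the exponentially long-lived ones. We first prove a quantization rule of the type in \cite{FR,BFRZ}, with a uniform error, and show that it misses no modes (Result 1). This excludes highly real modes at fixed $\ell$. Our main result is that the spectra of neighboring multipoles interlock. Near $R+i\gamma$, with $\gamma>0$ fixed and $R\to\infty$, the QNM frequencies form a lattice with horizontal spacing $2\pi\Omega\sqrt{D-3}/\ln R$ and with rows $\pi\Omega/\ln R$ apart (Result 2). The number of modes with damping in a given interval therefore grows like $R^{D-2}\ln^2R$ (Result 3). Finally, we prove that the formula of \cite{DG,D} gives the eigenvalues of another problem (Result 4). To our knowledge the lattice, the density and the counting law have not appeared before, even as formal results.

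We set the AdS radius to one and take the time dependence $e^{i\omega t}$, as in \cite{D}, with $\omega=\omega_R+i\omega_I$. By the symmetry $\omega\to-\bar\omega$ we may assume $\omega_R>0$. The perturbations obey \cite{KI}
\begin{equation}
\Psi''+(\omega^2-V)\Psi=0,\qquad x=\int_r^\infty\frac{dr}{f},\qquad f=1+r^2-\frac{2\mu}{r^{D-3}},
\label{wave}
\end{equation}
where $\mu>0$ and the primes denote $d/dx$. The AdS boundary is at $x=0$ and the horizon $r=r_H$ is at $x=\infty$. We split the potential as
\begin{equation}
V=p^2U+W,\qquad p=\ell+\frac{D-3}{2},\qquad U=\frac{f}{r^2}.
\end{equation}
The function $u=1/r$ solves $u'=U=1+u^2-2\mu u^{D-1}$ with $u(0)=0$. Hence $U$ is holomorphic in a domain $\mathcal X$ made of a thin neighborhood of $[0,\infty)$ and a half plane $\re x>X_0$. In the half plane it is a convergent power series in $e^{-2\kappa x}$, where $2\kappa=df/dr$ at $r_H$, and the series begins with a positive multiple of $e^{-2\kappa x}$. Near the boundary $U=1+O(x^2)$. The only critical point of $U$ with $x>0$ is the maximum $x_c$ at the photon sphere, where
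\begin{equation}
U(x_c)=\Omega^2=1+\frac{D-3}{D-1}\,[(D-1)\mu]^{-\frac{2}{D-3}},\quad U''(x_c)=-2\Omega^2\lambda^2,\quad \lambda=\Omega\sqrt{D-3}.
\end{equation}
Here $\lambda$ is the Lyapunov exponent of the photon orbits.

The remainder $W$ is holomorphic in $\mathcal X\setminus\{0\}$, real on the real axis, and a power series in $e^{-2\kappa x}$ in the half plane. Uniformly in $\ell$ it satisfies
\begin{equation}
W=\frac{\nu^2-1/4}{x^2}+O(1)\ \mbox{ near }x=0,\qquad W=O(U)\ \mbox{ elsewhere},
\label{W}
\end{equation}
with $2\nu=D-1$, $D-3$ and $|D-5|$ for tensor, vector and scalar perturbations. For the first two types, $W/U$ is $(\nu^2-\frac14)r^2$ plus an $\ell$-independent combination of $1$ and $r^{3-D}$, and (\ref{W}) follows from $f=x^{-2}+O(1)$. The same holds for a test scalar field of mass $m_0$, with $\nu^2=(D-1)^2/4+m_0^2\ge0$.

For the scalar type ($\ell\ge2$), Eqs.\ (3.2)--(3.8) of \cite{KI} give $V=UQ/(16H^2)$, with
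\[
H=m+(D-1)(D-2)\mu r^{3-D},\qquad Q=16m^3+4(D-4)(D-6)m^2r^2+O(m^2),
\]
where $m=(\ell-1)(\ell+D-2)$ differs from $p^2$ by a constant. In a thin enough $\mathcal X$ we have $|H|\ge m/2$. The terms of $V/U$ proportional to $r^{5-D}$ carry a factor $D-4$, so they are bounded. Thus $V/U=p^2+\frac14(D-4)(D-6)r^2+O(1)$, which gives (\ref{W}).

Let $\phi$ be the Frobenius solution that behaves as $x^{1/2+\nu}$ at the boundary. Let $\psi$ be the solution that equals $e^{-i\omega x}$ times a power series in $e^{-2\kappa x}$ beginning with $1$. Both are holomorphic in $\omega$ for $\omega_R>0$. Write $[\phi,\psi]=\phi\psi'-\phi'\psi$ for the Wronskian. A QNM is a pair $(\omega,\ell)$ with $[\phi,\psi]=0$, which is the boundary condition of \cite{DG,D}. On the real axis
\begin{equation}
\im(\phi'\bar\phi)(x)=-\im(\omega^2)\int_0^x|\phi|^2dx ,
\label{flux}
\end{equation}
and letting $x\to\infty$ shows that every QNM has $\omega_I>0$. From now on $|\omega|$ is large. The constants $c,C>0$, and those implied by $O(\cdot)$, do not depend on $\omega$ or $\ell$.

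We use two standard estimates \cite{Olver}. Put $k=(\omega^2-p^2U)^{1/2}$, $S=\int k\,dx$ and $v=k^{1/2}\Psi$. Then
\begin{equation}
\frac{d^2v}{dS^2}+v=Gv,\qquad G=\frac{W}{k^2}-k^{-3/2}(k^{-1/2})''.
\label{LG}
\end{equation}
We write $\Psi\simeq Ck^{-1/2}e^{\pm iS}$ if $v$ and $dv/dS$ equal $Ce^{\pm iS}$ and $\pm iCe^{\pm iS}$ up to factors $1+O(1/|\omega|)$. A path is called progressive if $|e^{\pm iS}|$ does not decrease along it and $\int|G\,dS|=O(1/|\omega|)$. The first estimate says that a relation $\simeq$ valid at the start of a progressive path, which may be at infinity, holds along the whole path. This is Gronwall's inequality for the Volterra form of (\ref{LG}).

The second estimate concerns paths from $x=0$ along which $S=\int_0^xk\,dx$ moves on a straight line with $|\arg S|<\pi/2$. Suppose that $p\le C|\omega|$, that $|k|\ge c|\omega|$ on the path, and that $\int|G\,dS|=O(1/|\omega|)$ away from $x=0$. Since $U'(0)=0$, Eq.\ (\ref{W}) gives $G=(\nu^2-\frac14)S^{-2}+O(|\omega|^{-2})$ near $x=0$. So the difference between (\ref{LG}) and Bessel's equation has integral $O(1/|\omega|)$. We compare the Frobenius solutions for $|S|\le1$. Beyond that we use Gronwall's inequality with the Hankel kernel, which is $O(e^{|\im(S-S')|})$. For suitably normalized $\phi$, the function $k^{1/2}\phi$ then differs from $\sqrt{2\pi S}J_\nu(S)$ by $O(e^{|\im S|}/|\omega|)$. For $|S|\ge c|\omega|$ this gives
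\begin{equation}
k^{1/2}\phi=2\cos(S-\beta)+O\!\left(e^{|\im S|}/|\omega|\right),\qquad \beta=\frac\pi4(1+2\nu),
\label{bessel}
\end{equation}
and the same for the derivative in $S$.

Let $\varepsilon>0$ be a small number, to be fixed below. We consider $0<\arg\omega\le\theta_0$, with $\theta_0$ small depending on $\varepsilon$, and treat three ranges of $|\omega|/p$.

First suppose that $|\omega|\ge(\Omega+\varepsilon)p$. Follow the path $dx/ds=e^{-i\theta_1}|\omega|/k$ from $x=0$, on which $S=|\omega|se^{-i\theta_1}$. If $\theta_1=\arg\omega=0$, this is the positive real axis, and $|k|\ge c|\omega|$ on it. The ratio $p/|\omega|$ lies in a compact interval. So for small $\theta_1>0$ and small $\theta_0$ the path stays in $\mathcal X$, with $|k|\ge c|\omega|$, until it is deep inside the half plane. There $U$ is exponentially small, the path is asymptotically straight, and $S-\omega x$ tends to a constant. Along this path $\psi$ decays, whereas $\phi$ grows by (\ref{bessel}). Hence there are no QNMs in this range.

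Next suppose that $|\omega|\le(\Omega-\varepsilon)p$. Choose $d>0$ with $U\ge(\Omega-\varepsilon/2)^2$ on $[x_c,x_c+2d]$, and let $x_t>x_c+2d$ solve $p^2U(x_t)=|\omega|^2$. Consider the polygon with vertices
\[
x_c,\qquad x_c+d,\qquad x_c+2d-i\delta,\qquad x_t+X-i\delta,
\]
continued to infinity in the direction $e^{-i\pi/4}$. We take $X$ large, then $\delta$ small, and then $\theta_0$ small. On the first two sides $\arg k$ is close to $-\pi/2$ and $|k|\ge cp$. On the third side, where $x=s-i\delta$, we have $-U'(s)\ge cU(s)$ and $p^2U(s)\ge c|\omega|^2$. It follows that $\im k^2\le-cp^2U(s)$, so $k$ lies in the fourth quadrant. On the last side $|p^2U|\le|\omega|^2/10$ and $k$ is close to $\omega$. Thus $\im(k\,dx)<0$ throughout. Moreover
\[
|G\,dS|\le C\left(|U|+\frac{p^2|U|}{|k|^2}\right)\frac{|dx|}{|k|},
\]
and the integral is $O(1/|\omega|)$ because $U$ decays exponentially. The polygon, traversed inwards, is therefore progressive for $\psi$. In particular $|\psi'/\psi|\le Cp$ at $x_c+d$, and $|\psi|$ grows at a rate at least $cp$ from $x_c+d$ to $x_c$. For a QNM, Eq.\ (\ref{flux}) at $x=x_c+d$ then gives
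\begin{equation}
\omega_I\le e^{-cp}.
\label{long}
\end{equation}

The remaining frequencies have $\tau=\omega/p$ in the disc $|\tau-\Omega|\le2\varepsilon$, and $p$ is large. We make all estimates in the disc of radius $3\varepsilon$. Their constants do not depend on $\varepsilon$ once it is small. Define a real analytic coordinate $y$, with the sign of $x-x_c$, and a constant $S_0$ by
\begin{equation}
\frac{y^2}{2}=\left|\int_{x_c}^x\sqrt{\Omega^2-U}\,dx\right|,\qquad S_0=\int_0^{x_c}\sqrt{\Omega^2-U}\,dx .
\end{equation}
To compare with Weber's equation, as Olver does in \cite{Olver2}, we need $\zeta(y,\tau)$ and $\alpha(\tau)$ such that $(\tau^2-U)\,dx^2=(\zeta^2+2\alpha)\,d\zeta^2$, that is,
\begin{equation}
(\zeta^2+2\alpha)\,\zeta_y^2=y^2+(\tau^2-\Omega^2)\,x_y^2 .
\label{normal}
\end{equation}
At $\tau=\Omega$ a solution is $\zeta=y$, $\alpha=0$. The linearization there is $2y(y\,\delta\zeta)_y+2\,\delta\alpha$, which sends $y^n$ to $2(n+1)y^{n+1}$. Let $\mathcal B$ be the Banach algebra of power series that converge absolutely on a small closed disc in $y$. The linearization is an isomorphism from $\{\delta\zeta:\delta\zeta_y\in\mathcal B\}\times\mathbb C$ onto $\mathcal B$. The implicit function theorem gives a solution of (\ref{normal}) that is holomorphic in $\tau$ and real for real $\tau$. Since $x_y^2=1/(\Omega\lambda)$ at $y=0$, we have $\alpha'(\Omega)=1/\lambda$.

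Fix a small $\rho>0$, and take $\varepsilon$ much smaller. We put $a=p\alpha(\tau)=a_R+ia_I$. After multiplication by $(d\zeta/dx)^{1/2}$, which preserves Wronskians, solutions of (\ref{wave}) satisfy
\begin{equation}
\Psi_{\zeta\zeta}+\left[p^2(\zeta^2+2\alpha)+\widetilde W\right]\Psi=0,\qquad |\zeta|\le4\rho,
\label{weber}
\end{equation}
with $\widetilde W$ holomorphic and uniformly bounded. We keep the same names for the transformed solutions.

On the boundary side of the barrier we write $t=-\zeta$, take $k$ close to the positive root, and measure $S$ from $x=0$. The function
\[
\sigma(t)=\frac t2\sqrt{t^2+2\alpha}+\alpha\ln\frac{t+\sqrt{t^2+2\alpha}}{2}-\frac\alpha2=\frac{t^2}{2}+\alpha\ln t+O(\alpha^2/t^2)
\]
is a primitive of $\sqrt{t^2+2\alpha}$. Hence $A(\tau)=S/p+\sigma(t)$ does not depend on $x$. Evaluating it at $t=\rho$ shows that $A$ is holomorphic near $\Omega$ and real for real $\tau$. For real $\tau<\Omega$, with turning points $x_1<x_2$,
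\begin{equation}
\alpha=-\frac1\pi\int_{x_1}^{x_2}\!\sqrt{U-\tau^2}\,dx,\qquad
A=\int_0^{x_1}\!\sqrt{\tau^2-U}\,dx+\frac\alpha2\left(\ln\frac{|\alpha|}{2}-1\right).
\end{equation}
These formulas determine $\alpha$ and $A$. We have $A(\Omega)=S_0$. Differentiating the definition of $A$ at $\tau=\Omega$ and letting $t\to0$ gives
\begin{equation}
A'(\Omega)=T_0=\lim_{d\to0}\left[\int_0^{x_c-d}\frac{\Omega\,dx}{\sqrt{\Omega^2-U}}+\frac1\lambda\ln\big(d\sqrt{\Omega\lambda}\big)\right].
\end{equation}

Without $\widetilde W$, Eq.\ (\ref{weber}) is solved by the parabolic cylinder functions
\[
P_0=\mathsf D_{-\frac12-ia}(Z),\quad P_1=\mathsf D_{-\frac12+ia}(iZ),\quad P_2=\mathsf D_{-\frac12-ia}(-Z),\quad Z=e^{i\pi/4}\sqrt{2p}\,\zeta .
\]
Recall from \cite{DLMF}, Sections 12.2 and 12.9, that $\mathsf D_\xi(Z)\sim Z^\xi e^{-Z^2/4}$ for $|\arg Z|<3\pi/4$, and that
\begin{equation}
\frac{[P_0,P_2]}{[P_0,P_1]}=\frac{\sqrt{2\pi}\,e^{i\pi/4+\pi a/2}}{\Gamma(\frac12+ia)},\qquad [P_0,P_1]\neq0 .
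\label{ratio}
\end{equation}
Let $u_1$ be the solution of the full equation (\ref{weber}) with the Cauchy data of $P_1$ at $\zeta_1=-\rho(1+i)$. Let $u_2$ have the data of $P_2$ at $\zeta_2=-\rho(1-i)$. We shall use the identity
\begin{equation}
[\phi,\psi]\,[u_1,u_2]=[\phi,u_1]\,[\psi,u_2]-[\phi,u_2]\,[\psi,u_1].
\label{plucker}
\end{equation}
Its advantage is that each factor on the right can be found with a small {\it relative} error, even when it is exponentially small.

On a horizontal line at distance at least $\rho$ from the real $\zeta$-axis, the imaginary part of $\sqrt{\zeta^2+2\alpha}\approx\zeta$ has a fixed sign. The horizontal lines that come from $\re\zeta=-\infty$ to $\zeta_1$ and $\zeta_2$ are thus progressive for $P_1$ and $P_2$. The behavior at infinity fixes the constants, and at $\zeta_1$ and $\zeta_2$ respectively we get
\[
u_1\simeq C_0e^{i\chi}k^{-1/2}e^{-iS},\qquad u_2\simeq C_0e^{-i\chi}k^{-1/2}e^{iS},\qquad \chi=\frac\pi8+\frac a2\ln2p+pA,
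\]
with the same $C_0\ne0$. The vertical segment from $\zeta_1$ to $\zeta_2$ is progressive for $u_1$, so $[u_1,u_2]\neq0$.

At $\tau=\Omega$ we have $S=p(S_0-y^2/2)$, which equals $p(S_0\mp i\rho^2)$ at $\zeta_1$ and $\zeta_2$. The straight segments in the $S$-plane from $0$ to these values correspond to paths that have $|\im y|\le\rho$ and avoid the turning point. Such paths persist for $\tau$ near $\Omega$. So (\ref{bessel}) applies, with one exponential dominant at each end point, and
\begin{equation}
\frac{[\phi,u_1]}{[\phi,u_2]}=-e^{2i\chi-2i\beta}\,[1+O(1/p)].
\label{left}
\end{equation}
Neither Wronskian vanishes.

To follow $\psi$, fix a large $Y$ and let $\rho\le\rho'\le2\rho$. We come in from infinity along the ray of direction $e^{-i\pi/4}$ in the $x$-plane that ends at $y=Y-i\rho'$, and then move left along $\im y=-\rho'$. At $\tau=\Omega$, $k$ is close to $\omega$ on the ray, and $k\,dx=py\,dy$ on the line. Hence $|e^{-iS}|$ increases at a rate at least $cp$. This survives small changes of $\tau$ and of the path. The function $P_0$ has the same WKB form on the lines $\im\zeta=-\rho'$. After multiplying $\psi$ by a non-vanishing holomorphic function of $\omega$, we therefore have
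\begin{equation}
\psi=P_0\,[1+O(1/p)],\qquad \psi_\zeta=(P_0)_\zeta\,[1+O(1/p)]
\label{rect}
\end{equation}
in the rectangle $|\re\zeta|\le2\rho$, $-2\rho\le\im\zeta\le-\rho$. At $\zeta_1$ the logarithmic derivatives of $P_0$ and $P_1$ are opposite to leading order. There is no cancellation, and
\begin{equation}
[\psi,u_1]=[P_0,P_1]\,[1+O(1/p)].
\label{adjacent}
\end{equation}

For $[\psi,u_2]$ we must pass through the top of the barrier. On the diagonal $\zeta=e^{-i\pi/4}s/\sqrt p$, with $s$ real, Eq.\ (\ref{weber}) becomes
\begin{equation}
(\mathcal H+2ia+b)\Psi=0,\qquad \mathcal H=-\frac{d^2}{ds^2}+s^2,\qquad b=\frac{i\widetilde W}{p}.
\label{osc}
\end{equation}
Continue $u_2$ beyond $\zeta_2$ as $P_2$, setting $b=0$ there. Between $\zeta=\rho(1-i)$ and $\zeta=2\rho(1-i)$, pass from $\psi$ to $P_0$ with a fixed smooth cutoff. By (\ref{rect}) the glued function solves (\ref{weber}) with a modified $\widetilde W$ that is still bounded. Thus $[\psi,u_2]$ is the Wronskian of the two decaying solutions of (\ref{osc}) on the whole line, where now $|b|\le C/p$ and $b$ is supported in $|s|\le C\sqrt p$.

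Assume that $a$ lies outside the discs of radius $1/8$ about the points $i(n+\frac12)$, $n\ge0$. Then $-2ia$ is at distance at least $1/4$ from the eigenvalues $2n+1$ of $\mathcal H$. For $0\le g\le1$ the inverse $K_g$ of $\mathcal H+2ia+gb$ exists and has bounded Hilbert-Schmidt norm. As in the Jost-Pais formula \cite{JP}, the corresponding Wronskian $F_g$ obeys
\[
\frac{d}{dg}\ln F_g=\int b(s)K_g(s,s)\,ds=\int b(s)K_0(s,s)\,ds+O(p^{-2}).
\]
The second step uses $K_g=K_0-gK_0bK_g$. The normalized Hermite functions satisfy $|h_n|\le C(n+1)^{-1/12}$ (\cite{Szego}, Theorem 8.91.3). Expanding $K_0$ in them bounds the last integral by
\[
\frac Cp\sum_{n\ge0}\frac{\min\{1,\,p^{1/2}(n+1)^{-1/6}\}}{|2n+1+2ia|}=O\!\left(\frac{\ln p}{p}\right),
\]
as one sees by splitting the sum at $n=p^3$. Hence
\begin{equation}
[\psi,u_2]=[P_0,P_2]\,[1+O(\ln p/p)].
\label{opposite}
\end{equation}

Let $\mathcal E$ be the ratio of the first product on the right of (\ref{plucker}) to the second. It is holomorphic in $\omega$, and the QNMs are the zeros of $\mathcal E-1$, with multiplicity. Combining (\ref{ratio}), (\ref{left}), (\ref{adjacent}) and (\ref{opposite}), we find outside the small discs that $\mathcal E=e^{i\Phi-i\pi(1+\nu)}[1+O(\ln p/p)]$, where
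\begin{equation}
\Phi(\omega,p)=2pA(\tau)+a\ln2p+i\ln\frac{\Gamma(\frac12+ia)}{\sqrt{2\pi}}-\frac{i\pi a}{2}.
\label{Phi}
\end{equation}

We need the size of $e^{i\Phi}$ for $a_I\ge0$. The reflection formula gives $1/\Gamma(\frac12+ia)=\Gamma(\frac12-ia)\cosh(\pi a)/\pi$ and $|\Gamma(\frac12-ia_R)|^2=\pi/\cosh\pi a_R$. Integrating the logarithmic derivative of $\Gamma$ gives
\[
\ln\left|\Gamma(\tfrac12-ia)/\Gamma(\tfrac12-ia_R)\right|=a_I\,[\ln(1+|a|)+O(1)].
\]
Since $A$ and $\alpha$ are real on the real axis, $a_I=\omega_I[\lambda^{-1}+O(|\alpha|)]$ and $p\im A=O(a_I)$. Therefore
\begin{equation}
|e^{i\Phi}|=\frac{|1+e^{2\pi a}|}{\sqrt{1+e^{2\pi a_R}}}\;e^{-a_I[\Lambda+O(1)]},\qquad \Lambda=\ln\frac{p}{1+|a|}.
\label{modulus}
\end{equation}
Here $\Lambda\ge\ln(c/\varepsilon)$. We now fix $\varepsilon$ so small that $\Lambda$ dominates the $O(1)$ terms. Then $|\mathcal E|\le1/2$ in the half strip
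\[
\Sigma=\{|a_R|\le\tfrac14,\ a_I\ge\tfrac14\},
\]
first outside the small discs, and then inside them by the maximum principle. So $\Sigma$ contains no QNMs. Outside $\Sigma$ the phase $\Phi$ is holomorphic, and
\begin{equation}
\partial_\omega\Phi=2A'+\alpha'B,\qquad \partial_p\Phi=2A+\alpha(B+1)-\tau\,\partial_\omega\Phi,
\label{derivs}
\end{equation}
where
\[
B=\ln2p-\frac{\Gamma'}{\Gamma}\Big(\frac12+ia\Big)-\frac{i\pi}{2}=\Lambda+O(1).
\]
Thus $|\partial_\omega\Phi|\ge c$. By Cauchy's estimate the derivative of the error term is $O(\ln p/p)$, so the zeros are simple. The three ranges together give the following.

\result{1}{There are positive constants $\varepsilon,\theta_0,c,C$ such that every QNM with $|\omega|\ge C$ and $\arg\omega\le\theta_0$ either has $|\omega/p-\Omega|\le2\varepsilon$, or has $|\omega|\le(\Omega-\varepsilon)p$ and $\omega_I\le e^{-cp}$. For large $p$, the QNMs in the disc $|\omega/p-\Omega|\le2\varepsilon$ are simple, and they are exactly the solutions outside $\Sigma$ of
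\begin{equation}
\Phi(\omega,p)+e_\ell(\omega)=\pi(2n+1+\nu),\qquad n\in\mathbb Z,
\label{rule}
\end{equation}
where $e_\ell$ is holomorphic and $O(\ln p/p)$. In particular, at fixed $\ell$ all QNMs of large modulus have $\omega_I>\omega_R\tan\theta_0$, so there are no highly real modes at fixed $\ell$.}

As a check, take $a$ large and negative. Stirling's formula turns $\Phi$ into $2\int_0^{x_1}k\,dx+O(1/|a|)$, and (\ref{rule}) becomes the Bohr-Sommerfeld rule for the long-lived modes, in agreement with Eq.\ (3.13) of \cite{DIKLZ}.

We now let $\ell$ vary. Consider a sequence of frequencies with
\begin{equation}
\omega_R\to\infty,\qquad \omega_I\ln\omega_R\to\infty,\qquad \omega_I/\omega_R\to0 .
\label{regime}
\end{equation}
This includes every fixed damping rate $\omega_I>0$. If these frequencies are QNMs, Result 1 puts them in the disc, with $|e^{i\Phi}|=1+O(\ln p/p)$.

They must also have $a_R\ge1$ eventually. Indeed, if $a_R<1$, then (\ref{modulus}) gives $a_I\Lambda\le C$. For $|a|\le\sqrt p$ this means $a_I=O(1/\ln p)$. For $|a|>\sqrt p$ it forces $a_R<-\sqrt p/2$, and then (\ref{modulus}) gives $a_I=O(\ln p/p)$. Both bounds contradict (\ref{regime}).

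The next step uses only (\ref{regime}), $a_R\ge1$ and $|e^{i\Phi}|\to1$, so it holds for any real $p$ with $\tau$ in the disc. Equation (\ref{modulus}) reads
\begin{equation}
a_I[\Lambda+O(1)]=\pi a_R+O(1).
\label{curve}
\end{equation}
Since $a_I/p\to0$ and $\Lambda\le\ln(p/a_I)$, it follows that $a_R/p\to0$. Hence $\tau\to\Omega$ and $\Lambda\to\infty$. If $a_I\Lambda$ were bounded along a subsequence, then $a$ would be bounded, and so would $a_I\ln p$. This contradicts (\ref{regime}). Therefore $a\sim a_I\Lambda/\pi\to\infty$, and $\Lambda+\ln\Lambda=\ln(\omega_R/\omega_I)+O(1)$. We conclude that
\begin{equation}
\lambda a\sim\omega-\Omega p\sim\frac{\omega_I}{\pi}\ln\frac{\omega_R}{\omega_I},
\label{where}
\end{equation}
where $\sim$ means that the ratio tends to one.

Now take any sequence $\omega_*=R+i\gamma$ obeying (\ref{regime}), not necessarily QNMs. Put $L=\ln(R/\gamma)$, and note that $\gamma L\to\infty$. Let the real parameter $p$ increase from $R/(\Omega+\varepsilon)$ until $a_R=1$. By (\ref{modulus}), $|e^{i\Phi(\omega_*,p)}|$ is large at the start and small at the end. So there is a $p_*$ in between for which $\Phi_*=\Phi(\omega_*,p_*)$ is real, and (\ref{where}) holds at $(\omega_*,p_*)$. Write
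\begin{equation}
\omega=\omega_*+\frac{\Omega}{L}\,w,\qquad p=p_*+q,
\label{zoom}
\end{equation}
with $w$ bounded.

Suppose either that $q$ is bounded or that $(\omega,\ell)$ is a QNM. In both cases $\omega-\Omega p\sim\gamma L/\pi$, the second case by (\ref{where}). This quantity is linear in $(\omega,p)$. So on the whole segment from $(\omega_*,p_*)$ to $(\omega,p)$ we have $a\sim\gamma L/(\pi\lambda)$ and $p\sim R/\Omega$. On that segment
\[
B=\ln\frac{2p}{a}-i\pi+o(1)=L-\ln L+\ln\frac{2\pi\lambda}{\Omega}-i\pi+o(1),\qquad \alpha B\to0 .
\]
Define
\begin{equation}
\Theta=L-\ln L+\ln\!\big(2\pi\sqrt{D-3}\big)+2\lambda T_0-2\sqrt{D-3}\,S_0 .
\label{Theta}
\end{equation}
Since $\lambda=\Omega\sqrt{D-3}$, Eq.\ (\ref{derivs}) becomes
\[
\lambda\,\partial_\omega\Phi=L\,[1+o(1)],\qquad \sqrt{D-3}\;\partial_p\Phi=-(\Theta-i\pi)+o(1).
\]
Integration along the segment yields
\begin{equation}
\sqrt{D-3}\,(\Phi-\Phi_*)=w-q(\Theta-i\pi)+o(1+|q|).
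\label{linear}
\end{equation}

For a QNM the left side is real up to $o(1)$. The imaginary part of (\ref{linear}) then shows that $q$ is bounded, and (\ref{rule}) becomes
\[
w=q(\Theta-i\pi)+\sqrt{D-3}\,[\pi(2n+1+\nu)-\Phi_*]+o(1).
\]
Conversely, take an allowed value of $q$ and an integer $n$ for which the right side is bounded. Then $q$ is bounded, and (\ref{linear}) holds uniformly on discs in $w$. By Rouch\'e's theorem, (\ref{rule}) has exactly one solution near that point. The allowed values of $q$ differ by integers, and we arrive at our main result.

\result{2}{Let $R\to\infty$, $\gamma\ln R\to\infty$ and $\gamma/R\to0$. Measure frequencies by the variable $w$ of Eq.\ (\ref{zoom}), and let
\begin{equation}
\mathcal L=2\pi\sqrt{D-3}\;\mathbb Z+(\Theta-i\pi)\,\mathbb Z ,
\end{equation}
with $\Theta$ given by (\ref{Theta}). There is a translate of $\mathcal L$, depending on $R+i\gamma$, with the following property. In any fixed disc of the $w$-plane, every QNM lies within $o(1)$ of a lattice point, and every lattice point lies within $o(1)$ of exactly one QNM. A step $\Theta-i\pi$ raises $\ell$ by one. The multipole numbers of these modes satisfy
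\begin{equation}
\omega_R=\Omega\left(\ell+\frac{D-3}{2}\right)+[1+o(1)]\,\frac{\gamma}{\pi}\ln\frac{R}{\gamma}.
\end{equation}}

The lattice $\mathcal L$ is the same for all types of perturbations. Its two spacings depend only on $D$. At fixed $\gamma$, its shear is asymptotically periodic in $\ln(R/\ln R)$, with period $2\pi\sqrt{D-3}$.

No point of the plane is farther than $\pi\sqrt{D-11/4}$ from a translate of $\mathcal L$. A square of side $M$ contains $M^2/(2\pi^2\sqrt{D-3})+O(M)$ lattice points, whatever the value of $\Theta$. Result 2 holds along arbitrary sequences, so it is uniform for $\gamma$ in a compact subset of $(0,\infty)$. Tile the box $R\le\omega_R\le R+1$, $\gamma_1\le\omega_I\le\gamma_2$ by squares of side $M\Omega/\ln R$. Letting $R\to\infty$ and then $M\to\infty$, we find that the box contains
\[
[1+o(1)]\,\frac{(\gamma_2-\gamma_1)\ln^2R}{2\pi^2\Omega^2\sqrt{D-3}}
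\]
modes. All of them have $\ell\sim R/\Omega$. The number of scalar harmonics of degree $\ell$ is asymptotic to $2\ell^{D-3}/(D-3)!$, and summing over the boxes gives the next statement.

\result{3}{For every $\gamma>0$, the distance from $R+i\gamma$ to the QNM spectrum is at most $[\pi\sqrt{D-11/4}+o(1)]\,\Omega/\ln R$ as $R\to\infty$. Fix $0<\gamma_1<\gamma_2$ and a large $R_0$. For a test scalar field or for scalar-type perturbations, the number of QNMs with $R_0\le\omega_R\le R$ and $\gamma_1\le\omega_I\le\gamma_2$, counted with their spherical harmonics, is
\begin{equation}
N(R)\sim\frac{\gamma_2-\gamma_1}{\pi^2\,(D-2)!\,\sqrt{D-3}\;\Omega^{D-1}}\;R^{D-2}\ln^2R .
\end{equation}}

For vector and tensor perturbations only the number of harmonics changes.

It remains to explain what was computed in \cite{DG,D}. Let $D$ be even, fix $\ell$, and consider tensor or vector perturbations or a test scalar field. Continue $\psi$ past the horizon to $0<r<r_H$. Then go around $r=0$ on a small half circle, and follow the negative real axis, where $f>0$. We ask for the frequencies at which the continued $\psi$ is proportional to the Frobenius solution $|r|^{-1/2-\nu}(1+\dots)$ at $r=-\infty$. Put
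\[
s=-\int_0^r\frac{dr}{f},\qquad |\eta|=\int_{-\infty}^0\frac{dr}{f}.
\]
The variable $s$ runs over $(0,\infty)$ for $0<r<r_H$, and over $(0,|\eta|)$ for $r<0$. Near the origin $s\sim r^{D-2}/[2\mu(D-2)]$ and
\[
V=\frac{j^2-1}{4s^2}+O\big(|s|^{-1-\frac{1}{D-2}}\big),
\]
where $j=2$ for vector perturbations and $j=0$ otherwise. The half circle rotates $s$ by $N\pi$, with $N=D-2$ in the upper half plane and $N=-(D-2)$ in the lower one.

Let $\omega_R\to\infty$ with $\omega_I$ bounded. A ray coming in from the horizon in the lower half of the $s$-plane is progressive, with $k=\omega$. So at a fixed large real $s$, a multiple of $\psi$ agrees with $\sqrt{\omega s}\,H^{(2)}_{j/2}(\omega s)$ up to $O(1/|\omega|)$, and so do their derivatives in $\omega s$. From there we follow the real axis down to $|s|=1/|\omega|$, go around the half circle, and continue out to $s=|\eta|/2$. In the variable $\omega s$, the fundamental matrix of Bessel's equation and its inverse are bounded on this path. The perturbation has integral $O(|\omega|^{-(D-3)/(D-2)})$. By Gronwall's inequality the Hankel approximation holds on the whole path, with an error of that size.

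For integer $n$, $H_n^{(2)}(e^{iN\pi}z)=(-1)^{Nn}[NH_n^{(1)}(z)+(N+1)H_n^{(2)}(z)]$ (\cite{DLMF}, Section 10.11). At $s=|\eta|/2$ on the negative $r$-axis, therefore,
\[
\psi\propto Ne^{i\omega s-i\pi(j+1)/4}+(N+1)e^{-i\omega s+i\pi(j+1)/4}
\]
to this accuracy. By (\ref{bessel}) with $k=\omega$, the Frobenius solution from $r=-\infty$ equals $2\cos[\omega(|\eta|-s)-\beta]+O(1/|\omega|)$ there. Their Wronskian vanishes at leading order when $\exp[2i(\omega|\eta|-\beta)-i\pi(j+1)/2]=(N+1)/N$. Rouch\'e's theorem completes the calculation.

\result{4}{In any sufficiently wide horizontal strip, the eigenvalues of this auxiliary problem with large $\omega_R$ are
\begin{equation}
\omega|\eta|=n\pi+\beta+\frac\pi4(j+1)-\frac i2\ln\frac{N+1}{N}+O\big(n^{-\frac{D-3}{D-2}}\big),
\label{aux}
\end{equation}
one for each large integer $n$.}

For $N=-(D-2)$ the imaginary part of (\ref{aux}) is $\frac12\ln\frac{D-2}{D-3}$, and (\ref{aux}) is precisely the physical solution of \cite{D}, where $\eta=-|\eta|$. For $N=D-2$ and $D=4$ it is $-\frac12\ln\frac32$, which is the growing solution discarded there. Thus both calculations in \cite{D} are correct for the paths they use. The physical path and the auxiliary path end at the same point $r=\infty$ of the Riemann sphere. However, complex zeros of $f$ lie between them, and the two continuations of $\psi$ are different. Results 1 and 4 show that the two boundary conditions are not equivalent. The negative $r$-axis is in fact the Schwarzschild-AdS solution of mass parameter $-\mu$, because in even dimensions $r\to-r$ reverses the sign of $\mu$.

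\vskip .5cm
\leftline{\bf Conclusions}
Highly real QNMs of Schwarzschild-AdS black holes exist in every dimension $D\ge4$, but only with a multipole number that grows with the frequency. They lie slightly above the photon sphere frequency $\Omega\ell$, at a distance $(\omega_I/\pi)\ln\omega_R$, and together they fill every horizontal strip of positive damping with a lattice that becomes arbitrarily fine. This answers both questions raised in \cite{D}. Numerical searches at fixed $\ell$ failed because no such family exists at fixed $\ell$. The analytic methods produced one because they imposed the boundary condition at the end of a different path. Each large damped frequency predicted in \cite{DG,D} does lie within $O(1/\ln n)$ of a true QNM, but so does every other large frequency with the same damping.

Our results are asymptotic, and the approach to the lattice is logarithmically slow. The rule (\ref{rule}), whose error is $O(\ln\ell/\ell)$, is the better formula to compare with numerical work. We have not treated Robin conditions at the AdS boundary. Result 4 does not cover scalar-type perturbations, whose potential has a pole on the negative $r$-axis, although Results 1--3 do.

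\vskip 1cm
\renewcommand{\refname}{\normalsize References}
\end{document}
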